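\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Parabolic systems with merely measurable $N$-function]{Parabolic systems in Musielak--Orlicz spaces with merely measurable $N$-function}
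\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic systems governed by a maximal monotone graph whose growth is described by an anisotropic $N$-function $M(t,x,\xi)$. We prove that weak solutions satisfying the energy inequality exist when $M$ is only measurable in $(t,x)$, with no doubling condition on $M$ or on its conjugate. This removes the balance condition from the existence theorem of Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski. The solutions can be selected so that they depend contractively on the data in $L^2$. As an application, we construct unsteady flows of electrorheological fluids with any bounded measurable exponent $p(t,x)\geq\frac{3d+2}{d+2}$. An example shows that uniqueness and the energy equality can fail even if $M$ is continuous and satisfies a pointwise balance condition in space.
\end{abstract}

\maketitle

\section{Introduction}

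\subsection{Parabolic problems with non-standard growth}
The subject of this paper is the system
\begin{equation}\label{eq:main}
u_t=\DIV A(t,x,\nabla u)+f\quad\text{in }\Omega_T:=(0,T)\times\Omega,
\end{equation}
with $u=0$ on the lateral boundary and $u(0)=u_0$. The set $\Omega\subset\R^d$ is open and bounded, and $A$ is monotone in its last variable. Growth and coercivity are prescribed by an $N$-function $M$ and its convex conjugate $M^*$:
\begin{equation}\label{eq:growth}
M(t,x,\xi)+M^*(t,x,A(t,x,\xi))\leq c\,A(t,x,\xi)\cdot\xi+h(t,x),\qquad h\in L^1(\Omega_T).
\end{equation}
This inequality bounds the gradients and the fluxes of approximate solutions. To identify the weak limit of the fluxes, one usually tests the limit equation with its own solution. This requires approximation by smooth functions, which may be impossible because of the Lavrentiev phenomenon \cite{Zh95}.

Most of the theory therefore assumes conditions that guarantee such approximation. Elmahi and Meskine \cite{EM} treated $M=M(|\xi|)$. Dependence on $(t,x)$ was admitted in \cite{SG,CGZ}, with quantitative continuity in both variables; see also the monograph \cite{book}. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} showed that continuity in time is not needed. They consider scalar equations on Lipschitz domains, with bounded $u_0$, $f$, $h$ and with $A(t,x,0)=0$, and they keep a \emph{balance condition} in space. It requires that for each $C$ there be $R$ with
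\begin{equation}\label{eq:balance}
M(t,x,\xi)\leq R\,M_Q^{**}(t,\xi)\qquad\text{for }x\in Q,\quad \xi_0<|\xi|\leq C/\delta,
\end{equation}
where $Q$ is any cube of small edge $\delta$ and $M_Q$ is the essential infimum of $M$ over $x\in5Q\cap\Omega$. They prove existence under \eqref{eq:balance}, and uniqueness if $M$ is also isotropic. Conditions of this type are also assumed in later work on fluids \cite{BGSW}, on integrable data \cite{BW,LZ} and on double phase problems \cite{KO}.

The results available without such a condition use some other structure. Alkhutov and Zhikov \cite{AZ} solved equations of $p(t,x)$-Laplace type with a measurable exponent bounded away from $1$ and $\infty$; see also the compensated compactness method of Zhikov and Pastukhova \cite{ZP}. For $M$ independent of time, one can assume instead that $M^*$ is doubling \cite{GSW}. Gradient flows of a time-independent convex modular are treated in \cite{MMS}, and Euler--Lagrange systems of convex integrals without growth conditions in \cite{KK}.

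We prove that \emph{monotonicity, measurability and \eqref{eq:growth} suffice for existence}. To our knowledge this is new even for scalar equations. The main points are the following.
\begin{itemize}
\item No continuity in $t$ or $x$, doubling condition, isotropy or potential is assumed. The result covers systems, multivalued graphs, arbitrary bounded open sets and data $u_0\in L^2(\Omega)$, $f\in L^1(0,T;L^2(\Omega))$ (Theorem \ref{thm:exist}).
\item One solution can be assigned to each pair of data so that any two of them satisfy the energy inequality for their difference, at all times (Theorem \ref{thm:select}).
\item This selection cannot be improved to uniqueness, even among solutions satisfying the energy inequality and for smooth data (Theorem \ref{thm:nonuniq}).
\end{itemize}

We never test the limit equation with its solution. Instead, we consider families of solutions of the linear equation $u_t=\DIV\alpha+f$ whose differences do not gain energy, and we show that a maximal family contains a solution of \eqref{eq:main} for all data. The use of maximal dissipative or monotone extensions goes back to Phillips \cite{Ph} and Minty \cite{Mi}, and our extension step is modelled on the theorem of Debrunner and Flor \cite{DF}, in the minimax form found in \cite{Si}. Two further ingredients are needed. First, the convex functions of Fitzpatrick \cite{Fi}, Burachik--Svaiter \cite{BS} and Penot \cite{Pe} provide weak lower semicontinuity in $L^1$, which replaces reflexivity. Such functions have been used for evolution equations before, see \cite{Gh,Vi}. Second, we record the loss of compactness of $u(t)$ in an auxiliary Hilbert space. This is related to the additional energy variable of energy-variational solutions \cite{ELS}, but here the equation itself contains no defect.

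A physical motivation, stressed in \cite{BGS}, comes from electrorheological fluids:
\begin{equation}\label{eq:fluid}
u_t+\DIV(u\otimes u)+\nabla\mathsf{p}=\DIV A(t,x,Du)+f,\qquad\DIV u=0,
\end{equation}
where $Du$ is the symmetric gradient and $M=|\xi|^{p(t,x)}$. Bul\'i\v{c}ek, Gwiazda, Skrzeczkowski and Wo\'znicki \cite{BGSW} proved existence for bounded exponents $p\geq\frac{3d+2}{d+2}$ that are log-H\"older continuous in $x$; see also \cite{Zh09} for an approach by compensated compactness under power-type bounds. Theorem \ref{thm:fluid} keeps only the lower bound on the growth.

\subsection{Musielak--Orlicz spaces}
We treat two settings at once.
\begin{itemize}
\item[(S)] \emph{Systems}: $\cV=C_c^\infty(\Omega;\R^m)$ with $m\geq1$, $D=\nabla$ and $\MM=\R^{m\times d}$.
\item[(F)] \emph{Fluids}: $d\geq2$, $\cV=\{v\in C_c^\infty(\Omega;\R^d):\DIV v=0\}$, $D$ is the symmetric gradient and $\MM=\R^{d\times d}_{\rm sym}$.
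\end{itemize}
We write $(a,b)=\int_\Omega a\cdot b\diff x$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Let $H$ be the closure of $\cV$ in $L^2$, and let $V\subset H$ be its closure in the norm $\|v\|+\|Dv\|_{L^1}$. In case (S) we have $H=L^2$ and $V\subset W_0^{1,1}$. We often omit the variables $(t,x)$.

\begin{Def}[$N$-function]\label{def:N}
A function $M:\Omega_T\times\MM\to[0,\infty)$ is called an $N$-function if
\begin{enumerate}[label=(M\arabic*)]
\item it is measurable in $(t,x)$, convex and even in $\xi$, and $M(t,x,0)=0$,
\item\label{M2} $M(\cdot,\cdot,\eta)$ and $M^*(\cdot,\cdot,\eta)$ belong to $L^1(\Omega_T)$ for each $\eta\in\MM$, where $M^*(t,x,\eta)=\sup_\xi(\xi\cdot\eta-M(t,x,\xi))$.
\end{enumerate}
The space $L_M$ consists of the measurable $\xi:\Omega_T\to\MM$ such that $\int_{\Omega_T}M(\xi/\lambda)<\infty$ for some $\lambda>0$. The space $L_{M^*}$ is defined in the same way.
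\end{Def}

This class contains the one in \cite{BGS}, where $m_1(|\xi|)\leq M\leq m_2(|\xi|)$ for two superlinear Young functions. In that case both functions in \ref{M2} are bounded.

\begin{lem}\label{lem:spaces}
Both $L_M$ and $L_{M^*}$ contain $L^\infty$ and are contained in $L^1$. If $\xi\in L_M$ and $\alpha\in L_{M^*}$, then $\xi\cdot\alpha\in L^1(\Omega_T)$. A set of functions on which $\int_{\Omega_T}M(\xi)$ or $\int_{\Omega_T}M^*(\xi)$ is bounded is relatively weakly compact in $L^1$.
\end{lem}
\begin{proof}
A convex function on a cube attains its maximum at a vertex, so $k_R=\sup_{|\eta|\leq R}(M+M^*)(\eta)$ is integrable for each $R$. Young's inequality gives
\[
|\xi\cdot\alpha|\leq M(\xi)+M^*(\alpha),\qquad R|\xi|\leq\min\{M(\xi),M^*(\xi)\}+k_R.
\]
All claims follow, the last one by the Dunford--Pettis theorem.
\end{proof}

\subsection{Main results}
We impose nothing on $M$ beyond Definition \ref{def:N}. Recall Minty's theorem \cite{Mi}: if $\cA\subset\MM\times\MM$ is maximal monotone, then for each $\zeta\in\MM$ there is exactly one point $\pi(\zeta)=(\xi,\alpha)\in\cA$ with $\xi+\alpha=\zeta$, and $\pi$ is Lipschitz.

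\begin{Ass}[Assumptions on the graph]\label{ass:A}
The sets $\cA(t,x)\subset\MM\times\MM$ satisfy:
\begin{enumerate}[label=(A\arabic*)]
\item $\cA(t,x)$ is maximal monotone for a.e.\ $(t,x)\in\Omega_T$,
\item the corresponding map $\pi(t,x,\zeta)$ is measurable in $(t,x)$ for each $\zeta$,
\item\label{A3} there are an $N$-function $M$, a constant $c>0$ and $0\leq h\in L^1(\Omega_T)$ such that, for a.e.\ $(t,x)$,
\[
M(t,x,\xi)+M^*(t,x,\alpha)\leq c\,\alpha\cdot\xi+h(t,x)\qquad\text{for all }(\xi,\alpha)\in\cA(t,x).
\]
\end{enumerate}
\end{Ass}

\begin{Ex}\label{ex}
Assumption \ref{ass:A} holds for the graph of every monotone Carath\'eodory map $A$ satisfying \eqref{eq:growth}. In particular, it holds for $A=\nabla_\xi M$ whenever the $N$-function $M$ is differentiable in $\xi$. The following choices are allowed, with arbitrary measurable exponents taking values in a compact subset of $(1,\infty)$; see Appendix \ref{app}.
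\begin{enumerate}[label=(E\arabic*)]
\item $M=|\xi|^{p(t,x)}+a(t,x)|\xi|^{r(t,x)}$, where $0\leq a\in L^1(\Omega_T)$ and the gap $r-p$ is unrestricted.
\item $M=\sum_{i,j}|\xi_{ij}|^{p_{ij}(t,x)}$.
\item $M=|\xi|\log(1+|\xi|)+\exp(|B(t,x)\xi|^2)-1$, where $B$ is a bounded measurable field of linear maps, possibly singular.
\end{enumerate}
\end{Ex}

Let $C_w([0,T];H)$ denote the space of weakly continuous functions, and set
\[
V_T^M=\{u\in C_w([0,T];H)\cap L^1(0,T;V):\ Du\in L_M\}.
\]
A \emph{weak solution} with data $u_0\in H$ and $f\in L^1(0,T;H)$ is a pair $(u,\alpha)\in V^M_T\times L_{M^*}$ such that $u(0)=u_0$, $(Du,\alpha)\in\cA$ a.e.\ in $\Omega_T$, and
\begin{equation}\label{eq:weak}
(u(t),v)=(u(0),v)+\int_0^t\big[(f,v)-(\alpha,Dv)\big]\diff s\qquad\text{for all }v\in\cV,\ t\in[0,T].
\end{equation}
If $\varphi\in C_c^\infty([0,T)\times\Omega)$ and $\varphi(t)\in\cV$ for all $t$, we may take $v=\varphi_t(t)$ and integrate in $t$. This gives the usual formulation
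\[
\int_{\Omega_T}(-u\cdot\varphi_t+\alpha\cdot D\varphi)=(u_0,\varphi(0))+\int_{\Omega_T}f\cdot\varphi .
\]

\begin{thm}[Existence of solutions]\label{thm:exist}
Let $\Omega\subset\R^d$ be open and bounded, and let Assumption \ref{ass:A} hold in case {\rm(S)} or {\rm(F)}. For all $u_0\in H$ and $f\in L^1(0,T;H)$ there is a weak solution $(u,\alpha)$ such that, for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\frac12\|u(t)\|^2+\int_0^t(\alpha,Du)\diff s\leq\frac12\|u_0\|^2+\int_0^t(f,u)\diff s.
\end{equation}
\end{thm}

Case (S) with $m=1$ contains \cite[Theorem 1.23]{BGS}.

\begin{thm}[Stable selection of solutions]\label{thm:select}
Under the same assumptions, one can assign to each pair of data a weak solution satisfying \eqref{eq:energy}, in such a way that the solutions $(u,\alpha)$ and $(v,\beta)$ assigned to any $(u_0,f)$ and $(v_0,g)$ satisfy
\begin{equation}\label{eq:relative}
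\frac12\|u(t)-v(t)\|^2+\int_0^t(\alpha-\beta,Du-Dv)\diff s\leq\frac12\|u_0-v_0\|^2+\int_0^t(f-g,u-v)\diff s
\end{equation}
for all $t\in[0,T]$. In particular,
\begin{equation}\label{eq:contraction}
\|u(t)-v(t)\|\leq\|u_0-v_0\|+\int_0^t\|f-g\|\diff s.
\end{equation}
\end{thm}

\begin{thm}[Existence for fluids]\label{thm:fluid}
Let Assumption \ref{ass:A} hold in case {\rm(F)}, and suppose that $M(t,x,\xi)\geq c_0|\xi|^p-h(t,x)$ with $c_0>0$ and $p=\frac{3d+2}{d+2}$. For all $u_0\in H$ and $f\in L^1(0,T;H)$, system \eqref{eq:fluid} has a weak solution. More precisely, there are $u\in V_T^M$ and $\alpha\in L_{M^*}$ such that $u(0)=u_0$, $(Du,\alpha)\in\cA$ a.e., and \eqref{eq:weak} holds with $\alpha-u\otimes u$ in place of $\alpha$. Moreover, \eqref{eq:energy} holds, and the extension of $u$ by zero belongs to $L^p(0,T;W^{1,p}(\R^d))$.
\end{thm}

\begin{thm}[Non-uniqueness]\label{thm:nonuniq}
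Consider case {\rm(S)} with $m=1$, $T=3$ and $\Omega=(-2,6)\times(0,5)$. There is a bounded continuous function $b(t,x_1)$, Lipschitz in $x_1$ uniformly in $t$, such that the following holds for
\begin{equation}\label{eq:Mexample}
M(t,x,\xi)=|\xi|^{4/3}+|\xi_1+b(t,x_1)\xi_2|^8 .
\end{equation}
For every monotone Carath\'eodory map $A$ satisfying \eqref{eq:growth} there is $f\in C_c^\infty(\Omega_T)$ such that \eqref{eq:main} has two different weak solutions with $u_0=0$. Both satisfy \eqref{eq:energy}, and for at least one of them the inequality is strict at $t=T$.
\end{thm}

\begin{rem}
If $L$ is the Lipschitz constant of $b$, the function \eqref{eq:Mexample} satisfies
\[
\frac{M(t,x,\xi)}{M(t,y,\xi)}\leq2^7\big(1+(L|x-y|\,|\xi|)^8\big)\qquad\text{for }|\xi|\geq1 .
\]
For isotropic $M$, such a pointwise bound implies uniqueness and the energy equality \cite[Remark 1.17 and Theorem 1.24]{BGS}. Theorem \ref{thm:nonuniq} shows that both conclusions fail without isotropy. We do not decide whether they hold for anisotropic $M$ under the stronger, convexified condition \eqref{eq:balance}. We also note that the selection in Theorem \ref{thm:select} uses Zorn's lemma. The proof of Theorem \ref{thm:nonuniq} shows that there can be more than one selection.
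\end{rem}

\section{Auxiliary theory}
Throughout this section, Assumption \ref{ass:A} is in force.

\subsection{Convex representation of the graph}
For $w=(\xi,\alpha)$ and $w'=(\xi',\alpha')$ in $\MM^2$, put
\[
q(w)=\xi\cdot\alpha,\qquad\langle w,w'\rangle=\xi\cdot\alpha'+\xi'\cdot\alpha,
\]
so that $q(w-w')=q(w)-\langle w,w'\rangle+q(w')$. The Fitzpatrick function and its conjugate are
\begin{align*}
\Phi(t,x,w)&=\sup_{w'\in\cA(t,x)}\big[\langle w,w'\rangle-q(w')\big],\\
P(t,x,w)&=\sup_{w'\in\MM^2}\big[\langle w,w'\rangle-\Phi(t,x,w')\big].
\end{align*}
Both are convex and lower semicontinuous in $w$, and $P$ may take the value $+\infty$. The first two properties below are classical \cite{Fi,BS,Pe}.

\begin{lem}\label{lem:P}
For a.e.\ $(t,x)$, all $w=(\xi,\alpha)$ and all $w'$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $q\leq\Phi\leq P$, and $P(w)=q(w)$ if and only if $w\in\cA$,
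\item\label{P2} $\langle w,w'\rangle\leq P(w)+\Phi(w')$,
\item\label{P3} $cP(w)\geq M(\xi)+M^*(\alpha)-h$ and $c\,\Phi(w)\leq M(c\xi)+M^*(c\alpha)+h$.
\end{enumerate}
Moreover, $\Phi$ and $P$ are jointly measurable.
\end{lem}
\begin{proof}
We have $\Phi(w)-q(w)=\sup_{w'\in\cA}[-q(w-w')]$. By monotonicity this vanishes for $w\in\cA$. If $w\notin\cA$, then $w-\pi(\xi+\alpha)=(\eta,-\eta)$ with $\eta\neq0$, so $\Phi(w)-q(w)\geq|\eta|^2>0$. Restricting the supremum defining $P$ to $\cA$ gives $P\geq\Phi$. For $w\in\cA$ we have $\Phi(w')\geq\langle w,w'\rangle-q(w)$ for all $w'$, hence $P(w)\leq q(w)$. This proves \ref{P1}, and \ref{P2} holds by definition.

Let $\ell(w)=c^{-1}(M(\xi)+M^*(\alpha)-h)$. Its conjugate with respect to $\langle\cdot,\cdot\rangle$ is $\ell^\#(w)=c^{-1}(M(c\xi)+M^*(c\alpha)+h)$. By \ref{A3}, $\ell\leq q$ on $\cA$. Hence $\Phi\leq\ell^\#$ and $P\geq\ell^{\#\#}=\ell$, which is \ref{P3}.

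In particular $\Phi$ is finite, and so continuous in $w$. The supremum defining $P$ can therefore be restricted to rational $w'$. The one defining $\Phi$ can be restricted to $w'=\pi(t,x,\zeta)$ with rational $\zeta$. This gives measurability.
\end{proof}

We call a field $w'\in L_M\times L_{M^*}$ \emph{admissible} if $\Phi(w')\in L^1(\Omega_T)$. By \ref{P1} and \ref{P3}, bounded fields are admissible, and so are all measurable fields with $P(w')\in L^1(\Omega_T)$. For an interval $I\subset[0,T]$, an admissible $w'$ and $w\in L^1(I\times\Omega;\MM^2)$, define
\[
\cR_I(w,w')=\int_{I\times\Omega}\big[P(w)-\langle w,w'\rangle+q(w')\big]\in(-\infty,+\infty].
\]
If $P(w)$ is integrable, then by \ref{P3} and Lemma \ref{lem:spaces} each term is integrable, and
\begin{equation}\label{eq:Rsplit}
\cR_I(w,w')=\int_{I\times\Omega}q(w-w')+\int_{I\times\Omega}(P-q)(w).
\end{equation}

The functional $w\mapsto\int\langle w,w'\rangle$ alone need not pass to weak limits in $L^1$. The next lemma is our substitute.

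\begin{lem}\label{lem:lsc}
For admissible $w'$, the functional $\cR_I(\cdot,w')$ is convex and lower semicontinuous in the weak topology of $L^1(I\times\Omega;\MM^2)$.
\end{lem}
\begin{proof}
The integrand is convex and lower semicontinuous in $w$. By \ref{P2} it is bounded from below by the integrable function $q(w')-\Phi(w')$. By Fatou's lemma, the sublevel sets are closed in norm. Being convex, they are weakly closed.
\end{proof}

\begin{lem}\label{lem:proj}
For every $\bar w\in L_M\times L_{M^*}$ and $\delta>0$ there is a measurable $w$ on $I\times\Omega$ such that $w\in\cA$ a.e., $P(w)$ is integrable, and $\int_{I\times\Omega}q(w-\bar w)\leq\delta$.
\end{lem}
\begin{proof}
For bounded measurable $\zeta$, \ref{A3} gives $-h/c\leq q(\pi(\zeta))\leq|\zeta|^2/4$. Thus $P(\pi(\zeta))=q(\pi(\zeta))$ is integrable. Write $\bar w=(\bar\xi,\bar\alpha)$, let $S_R=\{|\bar\xi+\bar\alpha|\leq R\}$ and take $w=\pi\big((\bar\xi+\bar\alpha)\mathbf 1_{S_R}\big)$. On $S_R$ the difference $w-\bar w$ has the form $(\eta,-\eta)$, so $q(w-\bar w)\leq0$. Outside $S_R$, $q(w-\bar w)$ equals the fixed integrable function $q(\pi(0)-\bar w)$. It remains to take $R$ large.
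\end{proof}

\subsection{The linear equation $u_t=\DIV\alpha+f$}

\begin{Def}[Process]
A \emph{process} is a triple $z=(u,\alpha,f)\in V_T^M\times L_{M^*}\times L^1(0,T;H)$ satisfying \eqref{eq:weak}. We write $u_z=u$, $f_z=f$, $w_z=(Du,\alpha)$ and
\[
E_z(t)=\frac12\|u(t)\|^2-\frac12\|u(0)\|^2+\int_0^t\big[(\alpha,Du)-(f,u)\big]\diff s.
\]
The process is \emph{elementary} if $\alpha$ is bounded and $u$ is a finite sum of functions $\gamma(t)v(x)$ with $\gamma\in C^1([0,T])$ and $v\in\cV$.
\end{Def}

No relation between $Du$ and $\alpha$ is required. Processes form a vector space $\cP$, and the elementary ones form a subspace $\cE$. For each $t$, the map $z\mapsto E_z(t)$ is a quadratic form on $\cP$.

\begin{lem}\label{lem:elementary}
If $z\in\cP$ and $z'\in\cE$, then $E_{z'}=0$ and $E_{z+z'}=E_z$.
\end{lem}
\begin{proof}
Let $z=(u,\alpha,f)$ and $z'=(\varphi,\beta,g)$. By \eqref{eq:weak} and the product rule, $(u,\varphi)$ is absolutely continuous in time, with derivative $(u,\varphi_t)+(f,\varphi)-(\alpha,D\varphi)$. Since $\beta$ is bounded and $V$ is separable, the equation for $z'$ shows that, for a.e.\ $t$, we have $(\varphi_t,v)=(g,v)-(\beta,Dv)$ for all $v\in V$. Taking $v=u(t)$, we obtain
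\[
(u(t),\varphi(t))-(u(0),\varphi(0))+\int_0^t\big[(\alpha,D\varphi)+(\beta,Du)-(f,\varphi)-(g,u)\big]\diff s=0 .
\]
The left-hand side is $E_{z+z'}(t)-E_z(t)-E_{z'}(t)$. For $z=z'$ it is $2E_{z'}(t)$.
\end{proof}

\subsection{Dissipative families and their extension}
Let $\ell^2(\cP)$ be the real Hilbert space with orthonormal basis $\{\mathbf e_z\}_{z\in\cP}$. For $G\subset\cP$, let $\ell^2(G)$ be the closed span of $\{\mathbf e_z\}_{z\in G}$.

\begin{Def}[Dissipative family]\label{def:family}
A \emph{dissipative family} $(G,y)$ consists of a set $G$ with $\cE\subset G\subset\cP$ and of maps $y_z:[0,T]\to\ell^2(G)$, $z\in G$, such that:
\begin{enumerate}[label=(D\arabic*)]
\item $w_z$ is admissible for each $z\in G$,
\item $y_z(0)=0$ for each $z\in G$, and $y_z\equiv0$ for $z\in\cE$,
\item\label{D3} for all $z,z'\in G$, the function $t\mapsto E_{z-z'}(t)+\frac12|y_z(t)-y_{z'}(t)|^2$ is nonincreasing on $[0,T]$.
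\end{enumerate}
\end{Def}

The maps $y_z$ need not be measurable, and they will never be integrated. By Lemma \ref{lem:elementary}, $(\cE,0)$ is a dissipative family. The function in \ref{D3} vanishes at $t=0$, so every dissipative family satisfies
\begin{equation}\label{eq:Eneg}
E_{z-z'}(t)\leq0\qquad\text{for all }z,z'\in G,\ t\in[0,T].
\end{equation}
The following theorem is the main tool of the paper.

\begin{thm}\label{thm:extension}
Let $(G,y)$ be a dissipative family, $u_0\in H$ and $f\in L^1(0,T;H)$. There are a process $z_*=(u,\alpha,f)$ with $u(0)=u_0$ and $P(w_{z_*})\in L^1(\Omega_T)$, and maps $y_*:[0,T]\to\ell^2(G)$ and $r:[0,T]\to[0,\infty)$ vanishing at $t=0$, such that for every $z\in G$ the function
\begin{equation}\label{eq:extension}
t\mapsto E_{z_*-z}(t)+\frac12|y_*(t)-y_z(t)|^2+\frac12r(t)^2+\int_0^t\!\!\int_\Omega(P-q)(w_{z_*})
\end{equation}
is nonincreasing.
\end{thm}

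We first treat finitely many $z$ on one time interval. Let $\cH=H\times\ell^2(G)$, with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. We identify $H$ with $H\times\{0\}$ and put $U_z=(u_z,y_z)$. For a finite set $Z\subset G$ and an interval $I=(a,b]$, let
\[
\eps_I=\int_I\max\Big\{\big|\big(g(t),u_z(t)-u_z(b)\big)\big|:\ z\in Z,\ g\in\{f\}\cup\{f_{z'}:z'\in Z\}\Big\}\diff t.
\]

\begin{lem}\label{lem:step}
For every $X_a\in\cH$ and $\delta>0$ there are $X_b\in\cH$ and $w$ with $P(w)\in L^1(I\times\Omega)$ such that, for all $z\in Z$,
\begin{multline}\label{eq:step}
\frac12|X_b-U_z(b)|^2+\cR_I(w,w_z)\\
\leq\frac12|X_a-U_z(a)|^2+\int_I\big(f(t)-f_z(t),X_b-u_z(t)\big)\diff t+4\eps_I+\delta .
\end{multline}
\end{lem}
\begin{proof}
On $\cH\times\cH\times(L_M\times L_{M^*})\times L^1(I;H)$ consider the quadratic form
\[
Q(Y_a,Y_b,w,g)=\frac12|Y_b|^2-\frac12|Y_a|^2+\int_{I\times\Omega}q(w)-\int_I(g(t),Y_b)\diff t,
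\]
and let $\mathbf x_z=(U_z(a),U_z(b),w_z,f_z)$. The number $Q(\mathbf x_z-\mathbf x_{z'})$ is the increment over $I$ of the function in \ref{D3}, except that $u_z-u_{z'}$ is frozen at time $b$ in the forcing term. Therefore
\begin{equation}\label{eq:Qpair}
Q(\mathbf x_z-\mathbf x_{z'})\leq4\eps_I\qquad\text{for }z,z'\in Z.
\end{equation}
Let $K$ be the convex set of pairs $(X_b,w)$ with $X_b\in\cH$ and $P(w)\in L^1(I\times\Omega)$. For such a pair write $\mathbf x=(X_a,X_b,w,f)$ and
\[
\Lambda_z(X_b,w)=Q(\mathbf x-\mathbf x_z)+\int_{I\times\Omega}(P-q)(w).
\]
Since $X_a$ and $f$ are fixed, \eqref{eq:Rsplit} shows that $\Lambda_z$ is finite and convex on $K$.

Let $\lambda_z\geq0$ with $\sum_{z\in Z}\lambda_z=1$, and let $\bar{\mathbf x}=\sum_z\lambda_z\mathbf x_z=(\bar U_a,\bar U_b,\bar w,\bar f)$. Every quadratic form satisfies
\[
\sum_z\lambda_zQ(\mathbf x-\mathbf x_z)=Q(\mathbf x-\bar{\mathbf x})+\frac12\sum_{z,z'}\lambda_z\lambda_{z'}Q(\mathbf x_z-\mathbf x_{z'}).
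\]
Choose $X_b=\bar U_b$, so that $Q(\mathbf x-\bar{\mathbf x})\leq\int_{I\times\Omega}q(w-\bar w)$. Choose $w$ by Lemma \ref{lem:proj}; then $(P-q)(w)=0$. Together with \eqref{eq:Qpair}, this gives
\begin{equation}\label{eq:inf}
\inf_K\sum_z\lambda_z\Lambda_z\leq2\eps_I .
\end{equation}

We claim that some point of $K$ satisfies $\Lambda_z<2\eps_I+\delta$ for all $z\in Z$. Otherwise the vector with all entries $2\eps_I+\delta$ lies outside the nonempty open convex set
\[
\{\theta\in\R^Z:\ \text{some point of $K$ satisfies }\Lambda_z<\theta_z\text{ for all }z\in Z\}.
\]
Separate the two by a nonzero vector $\lambda$. The set is stable under increasing the coordinates, so $\lambda_z\geq0$, and we may assume $\sum\lambda_z=1$. Then $\sum\lambda_z\Lambda_z\geq2\eps_I+\delta$ on $K$, contrary to \eqref{eq:inf}. This proves the claim. Finally, replacing $u_z(b)$ by $u_z(t)$ in the forcing term of $\Lambda_z$ costs at most $2\eps_I$.
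\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
\underline{Step 1: discrete problem.} Consider triples $\nu=(Z,S,n)$, where $Z\subset G$ is finite and contains $0$, $S\subset[0,T]$ is finite, and $n\in\N$. They form a directed set under inclusion in $Z$ and $S$ and the usual order in $n$.

Fix $\nu$. Each $u_z$ is weakly continuous, hence bounded. By dominated convergence, the sum of $\eps_I$ over the intervals of a partition of $[0,T]$ tends to zero with the mesh. Take a sufficiently fine partition containing $S$, and apply Lemma \ref{lem:step} on its consecutive intervals with small $\delta$, starting from $X_\nu(0)=(u_0,0)$. On each interval $(a,b]$ let $X_\nu=X_b$ and let $w_\nu$ be the field given by the lemma. Summing \eqref{eq:step}, we get
\begin{multline}\label{eq:discrete}
\frac12|X_\nu(t)-U_z(t)|^2+\cR_{(s,t]}(w_\nu,w_z)\\
\leq\frac12|X_\nu(s)-U_z(s)|^2+\int_s^t(f-f_z,u_\nu-u_z)+\frac1n
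\end{multline}
for all $z\in Z$ and all partition points $s<t$. Here the step function $u_\nu$ is the $H$-component of $X_\nu$.

For $z=0$ and $s=0$ this yields
\[
\frac12|X_\nu(t)|^2+\int_0^t\!\!\int_\Omega P(w_\nu)\leq\frac12\|u_0\|^2+\|f\|_{L^1(0,T;H)}\sup_{[0,T]}|X_\nu|+1 .
\]
The supremum is attained at a partition point, and $P\geq-h/c$. Hence $\sup|X_\nu|$ and $\int_{\Omega_T}P(w_\nu)$ are bounded independently of $\nu$. By \ref{P3} and Lemma \ref{lem:spaces}, the fields $w_\nu$ lie in a weakly compact subset of $L^1$.

\smallskip
\underline{Step 2: passage to the limit.} By Tychonoff's theorem there is a subnet along which
\begin{itemize}
\item $w_\nu\to w=(\xi,\alpha)$ weakly in $L^1(\Omega_T;\MM^2)$,
\item $u_\nu\to\widetilde u$ weakly-$*$ in $L^\infty(0,T;H)$,
\item $X_\nu(t)\to X(t)=(u(t),y_*(t))$ weakly in $\cH$ for every $t$,
\item $|X_\nu(t)|^2\to|X(t)|^2+r(t)^2$ for every $t$, with some $r(t)\geq0$.
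\end{itemize}
We distinguish $\widetilde u$ from $u$ because pointwise limits of nets need not commute with integrals. Clearly $X(0)=(u_0,0)$ and $r(0)=0$. Also $|X_\nu(t)-Y|^2\to|X(t)-Y|^2+r(t)^2$ for each $Y\in\cH$. Any given $z\in G$ and $s<t$ eventually satisfy $z\in Z$ and $s,t\in S$. So \eqref{eq:discrete} and Lemma \ref{lem:lsc} give
\begin{multline}\label{eq:limit}
\frac12|X(t)-U_z(t)|^2+\frac12r(t)^2+\cR_{(s,t]}(w,w_z)\\
\leq\frac12|X(s)-U_z(s)|^2+\frac12r(s)^2+\int_s^t(f-f_z,\widetilde u-u_z).
\end{multline}
Taking $z=0$, we see that $P(w)\in L^1(\Omega_T)$. In particular, $\xi\in L_M$ and $\alpha\in L_{M^*}$.

\smallskip
\underline{Step 3: the limit is a process.} Let $z'=(\varphi,\beta,g)\in\cE$, and use \eqref{eq:limit} with $s=0$ and $z=\lambda z'$, $\lambda\in\R$. The difference of the two sides is a polynomial in $\lambda$ of degree at most two, and it does not change sign. Its quadratic coefficient is $E_{z'}(t)=0$. Hence its linear coefficient vanishes too:
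\begin{equation}\label{eq:linear}
(u(t),\varphi(t))-(u_0,\varphi(0))+\int_0^t\big[(\alpha,D\varphi)+(\beta,\xi)-(f,\varphi)-(g,\widetilde u)\big]\diff s=0 .
\end{equation}
We make three choices of $z'$.

The choice $z'=(v,0,0)$ with $v\in\cV$ gives \eqref{eq:weak}. As $u$ is bounded in $H$, it follows that $u\in C_w([0,T];H)$.

The choice $z'=(tv,0,v)$, compared with \eqref{eq:weak} through the product rule, gives $\int_0^t(v,\widetilde u)\diff s=\int_0^t(v,u)\diff s$ for all $t$ and $v\in\cV$. Hence $\widetilde u=u$ a.e.

Finally, let $g_0\in H$ and $\beta_0\in L^\infty(\Omega;\MM)$ satisfy $(\beta_0,Dv)=(g_0,v)$ for all $v\in\cV$. Then $z'=(0,\beta_0,g_0)$ is elementary, and \eqref{eq:linear} reads $\int_0^t[(\beta_0,\xi)-(g_0,u)]\diff s=0$. The pairs $(-g_0,\beta_0)$ form the annihilator of the closed subspace $\{(v,Dv):v\in V\}$ of $H\times L^1(\Omega;\MM)$. By the Hahn--Banach theorem, the pair $\big(\int_0^tu\diff s,\int_0^t\xi\diff s\big)$ belongs to this subspace for every $t$. Differentiating, we find that $u(t)\in V$ and $\xi(t)=Du(t)$ for a.e.\ $t$.

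Thus $z_*=(u,\alpha,f)$ is a process and $w_{z_*}=w$. By \eqref{eq:Rsplit}, inequality \eqref{eq:limit} says exactly that \eqref{eq:extension} is nonincreasing.
\end{proof}

\section{Proof of existence and stability (Theorems \ref{thm:exist} and \ref{thm:select})}

We say that $(G',y')$ \emph{extends} $(G,y)$ if $G\subset G'$ and $y'_z=y_z$ for all $z\in G$.

\begin{lem}\label{lem:maximal}
Every dissipative family extends to a dissipative family $(G,y)$ with the following property. For all $u_0\in H$ and $f\in L^1(0,T;H)$ there is a weak solution $(u,\alpha)$ with these data such that $(u,\alpha,f)\in G$.
\end{lem}
\begin{proof}
Each condition in Definition \ref{def:family} involves at most two processes, so the union of a chain of dissipative families is dissipative. By Zorn's lemma there is a maximal extension $(G,y)$. Given $u_0$ and $f$, let $z_*$, $y_*$ and $r$ be provided by Theorem \ref{thm:extension} for this family.

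Suppose that $z_*\notin G$, and put $y_{z_*}(t)=y_*(t)+r(t)\mathbf e_{z_*}$. Since $\mathbf e_{z_*}$ is orthogonal to $\ell^2(G)$,
\[
|y_{z_*}(t)-y_z(t)|^2=|y_*(t)-y_z(t)|^2+r(t)^2\qquad\text{for }z\in G.
\]
The last term of \eqref{eq:extension} is nondecreasing by \ref{P1}, so the function remains nonincreasing when this term is dropped. Moreover, $w_{z_*}$ is admissible because $P(w_{z_*})\in L^1(\Omega_T)$. Thus $G\cup\{z_*\}$ is a dissipative family, contrary to maximality.

Hence $z_*\in G$, and we may take $z=z_*$ in \eqref{eq:extension}. The resulting function
\[
\frac12|y_*(t)-y_{z_*}(t)|^2+\frac12r(t)^2+\int_0^t\!\!\int_\Omega(P-q)(w_{z_*})
\]
is nonincreasing and vanishes at $t=0$. All its terms are nonnegative, so $P(w_{z_*})=q(w_{z_*})$ a.e. By \ref{P1}, $(Du,\alpha)\in\cA$ a.e.\ in $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:select}]
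Apply Lemma \ref{lem:maximal} to $(\cE,0)$, and assign to each pair of data a solution in $G$. Inequality \eqref{eq:Eneg} for two such solutions is \eqref{eq:relative}. With $z'=0$ it is \eqref{eq:energy}.

To obtain \eqref{eq:contraction}, let $\delta>0$ and
\[
\psi(t)=\delta+\|u_0-v_0\|^2+2\int_0^t\|f-g\|\,\|u-v\|\diff s.
\]
By \eqref{eq:relative} and monotonicity, $\|u-v\|^2\leq\psi$. Hence $(\sqrt\psi)'\leq\|f-g\|$ a.e. We integrate and let $\delta\to0$.
\end{proof}

\section{Proof of existence for fluids (Theorem \ref{thm:fluid})}

Elements of $H$ are extended by zero, and they remain solenoidal in $\R^d$. We fix one selection from Theorem \ref{thm:select} and use it for all the approximate problems.

\smallskip
\noindent\underline{Step 1: regularization of the convective term.} Let $\eta_n$ be an even standard mollifier of radius $1/n$, and let $\Pi:L^2(\Omega;\R^d)\to H$ be the orthogonal projection. For $v\in H$ put
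\[
\mathcal F_n(v)=\eta_n*\big((\eta_n*v)\otimes(\eta_n*v)\big),\qquad B_n(v)=\Pi\DIV\mathcal F_n(v).
\]
The map $B_n:H\to H$ is quadratic and Lipschitz on bounded sets. We have $(B_n(v),v)=0$ because $\eta_n*v$ is solenoidal, and $(B_n(v),v')=-(\mathcal F_n(v),Dv')$ for $v'\in V$.

Let $\Theta$ be the radial retraction of $H$ onto the ball of radius $K=\|u_0\|+\|f\|_{L^1(0,T;H)}$. Then $B_n\circ\Theta$ is globally Lipschitz and $(B_n(\Theta v),v)=0$. Map $v\in C_w([0,T];H)$ to the velocity of the selected solution with data $(u_0,f-B_n(\Theta v))$. By \eqref{eq:contraction}, this map is a strict contraction for the complete norm $\sup_te^{-Lt}\|v(t)\|$ if $L$ is large. Let $u_n$ be its fixed point and $\alpha_n$ the corresponding flux.

The pair $(u_n,\alpha_n)$ satisfies \eqref{eq:energy} with the original $f$. As in the proof of \eqref{eq:contraction}, this gives $\|u_n(t)\|\leq K$, so $\Theta u_n=u_n$. Write $F_n=\mathcal F_n(u_n)$ and $w_n=(Du_n,\alpha_n)$. Then $u_n$ satisfies \eqref{eq:weak} with flux $\alpha_n-F_n$, and $(F_n,Du_n)=0$ for a.e.\ $t$. Therefore \eqref{eq:relative} gives
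\begin{equation}\label{eq:cauchy}
\int_{\Omega_T}q(w_k-w_n)\leq-\int_{\Omega_T}(F_n\cdot Du_k+F_k\cdot Du_n)\qquad\text{for all }k,n.
\end{equation}

\noindent\underline{Step 2: compactness.} By \eqref{eq:energy}, the integrals $\int_{\Omega_T}P(w_n)=\int_{\Omega_T}q(w_n)$ are bounded. Hence the $w_n$ are equi-integrable and $Du_n$ is bounded in $L^p$. For elements of $V$, extension by zero commutes with $D$. Korn's inequality in $\R^d$ therefore bounds $u_n$ in $L^p(0,T;W^{1,p}(\R^d))$. Interpolating with the bound in $L^\infty(0,T;L^2)$, we bound $u_n$ in $L^{p(d+2)/d}=L^{2p'}$. Thus $F_n$ is bounded in $L^{p'}$.

By the equation, the functions $t\mapsto(u_n(t),v)$ are equicontinuous for each $v\in\cV$. Along a subsequence, $u_n(t)\to u(t)$ weakly in $H$ for every $t$, with $u\in C_w([0,T];H)$. For fixed $j$ it follows that $\eta_j*u_n\to\eta_j*u$ in $L^2((0,T)\times\R^d)$. Since $p\geq2$, the norm of $u_n-\eta_j*u_n$ in this space is at most $C/j$ for all $n$ and $j$. Hence $u_n\to u$ and $\eta_n*u_n\to u$ in $L^2$, and so $F_n\to u\otimes u$ weakly in $L^{p'}$.

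We may also assume that $Du_n\to Du$ weakly in $L^p$ and $w_n\to w=(Du,\alpha)$ weakly in $L^1$. Closed subspaces are weakly closed, so $u\in L^1(0,T;V)$. The equation passes to the limit. Lemma \ref{lem:lsc} with $w'=0$ gives
\[
\int_0^t\!\!\int_\Omega P(w)\leq\liminf_{n\to\infty}\int_0^t\!\!\int_\Omega q(w_n)\qquad\text{for all }t.
\]
Thus $P(w)$ is integrable and $w$ is admissible. Since $q\leq P$, we also obtain \eqref{eq:energy}.

\smallskip
\noindent\underline{Step 3: identification of the flux.} Write $\cR=\cR_{(0,T]}$. The left-hand side of \eqref{eq:cauchy} equals $\cR(w_k,w_n)$. Letting $k\to\infty$ and using Lemma \ref{lem:lsc}, we get
\[
\cR(w,w_n)\leq-\int_{\Omega_T}\big(F_n\cdot Du+(u\otimes u)\cdot Du_n\big).
\]
By \eqref{eq:Rsplit}, $\cR(w,w_n)=\cR(w_n,w)+\int_{\Omega_T}(P-q)(w)$ and $\cR(w,w)=\int_{\Omega_T}(P-q)(w)$. We let $n\to\infty$ and use Lemma \ref{lem:lsc} again:
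\[
2\int_{\Omega_T}(P-q)(w)\leq-2\int_{\Omega_T}(u\otimes u)\cdot Du=0.
\]
The last equality follows by mollification in space, since $u(t)\in W^{1,p}(\R^d)\cap L^{2p'}(\R^d)$ is solenoidal and compactly supported for a.e.\ $t$. By \ref{P1}, $(Du,\alpha)\in\cA$ a.e. \qed

\section{Proof of non-uniqueness (Theorem \ref{thm:nonuniq})}

We first construct processes that lose or gain energy through a single boundary point, on a Cantor set of times. Let $\cC=\bigcap_{k\geq0}\cC_k\subset[1,2]$ be the middle-thirds Cantor set, where $\cC_k$ consists of $2^k$ closed intervals of length $3^{-k}$. Put
\[
\kappa_k(t)=(3/2)^k\,|\cC_k\cap[0,t]|,\qquad\kappa_{-1}=0,\qquad\tau(t)=\dist(t,\cC).
\]
Then $|\kappa_k-\kappa_{k-1}|\leq2^{-k}$, and $\kappa_k=\kappa_{k-1}$ outside $\cC_{k-1}$ for $k\geq1$. The limit $\kappa$ of $\kappa_k$ is the Cantor function, with $\kappa(0)=0$ and $\kappa(3)=1$. Summing over the gaps of $\cC$ and using $2\cdot3^{-2/3}<1$, we get
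\begin{equation}\label{eq:tau}
\int_{\cC_k}\tau^{-\theta}\diff t\leq C\,(2\cdot3^{\theta-1})^k\qquad\text{for }0<\theta\leq\tfrac13 .
\end{equation}

\begin{lem}\label{lem:anomaly}
There are $\mu>0$, a function $b$ with the regularity stated in Theorem \ref{thm:nonuniq}, and two processes $z^\sigma$, $\sigma=\pm1$, for the $N$-function \eqref{eq:Mexample}, such that $E_{z^\sigma}=-\frac12\sigma\mu\kappa$. The two processes have disjoint supports and zero initial values.
\end{lem}
\begin{proof}
\underline{Step 1: a moving front.} Let $\rho=2^{-1/3}$. Choose $\phi\in C_c^\infty((\rho,1))$ with $0\leq\phi\leq\rho^2$ and $\mu:=\int\phi>0$. For $k\geq0$ put
\[
\phi_k(x_1)=\rho^{-k}\phi(\rho^{-k}x_1),\qquad\Psi_k(x_1)=\int_{-\infty}^{x_1}(\phi_k-\phi_{k+1}).
\]
The supports of the $\phi_k$ lie in the disjoint intervals $(\rho^{k+1},\rho^k)$. Also $|\Psi_k|\leq\mu$, and $\Psi_k$ is supported in $[\rho^{k+2},\rho^k]$. Define
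\[
\gamma(t,x_1)=x_1^2+\sigma\sum_{k\geq0}(\kappa_k-\kappa_{k-1})(t)\,\phi_k(x_1),\qquad J(t,x_1)=\sigma\sum_{k\geq0}\kappa_k'(t)\,\Psi_k(x_1).
\]
On its support, the $k$-th term of the first series is bounded by $\rho^{2k+2}\leq x_1^2$. Its first and second derivatives in $x_1$ are bounded by $C\rho^k$ and $C$. Hence $0\leq\gamma\leq2x_1^2$, and $\partial_1\gamma$ is continuous and uniformly Lipschitz in $x_1$. Moreover,
\begin{equation}\label{eq:volume}
\int_\R(\gamma-x_1^2)\diff x_1=\sigma\mu\kappa(t).
\end{equation}
On the open set $O=\{x_1\neq0\}\cup\{t\notin\cC\}$ both series are locally finite, and summation by parts gives $\partial_t\gamma=\partial_1J$ there.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and let $\omega(s)=\int_0^s\theta\chi'(\theta)\diff\theta$. For $t\notin\cC$ put
\begin{gather*}
s=\frac{x_2-\gamma}{\tau},\qquad W=\chi(s),\qquad e=(1,\partial_1\gamma),\\
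a=-\frac{J\chi'(s)}{\tau}\,e-\tau'\omega(s)\,(0,1).
\end{gather*}
For $t\in\cC$ put $W=\mathbf 1_{\{x_2>\gamma\}}$. Then $W$ is continuous in time with values in $L^2_{\rm loc}$.

We claim that $W_t=\DIV a$ in the sense of distributions in $\{x_2>0\}$. First replace $\tau$ by $\tau+\delta$ with $\delta>0$. Since $\DIV e=0$ and $e\cdot\nabla s=0$, on $O$ both sides are equal to $-\chi'(s)(\partial_t\gamma+s\tau')/(\tau+\delta)$. We let $\delta\to0$ by dominated convergence in $t$, using that $J$ is locally bounded on $O$ and $\int\chi'(s)(\tau+\delta)^{-1}\diff x_2=1$. This proves the claim on $O$. Near any remaining point, where $t\in\cC$, $x_1=0$ and $x_2>0$, we have $x_2>\gamma+\tau$. There $W=1$ and $a$ does not depend on $x$, so the claim holds as well.

\smallskip
\underline{Step 2: localization and integrability.} Take $\zeta\in C_c^\infty\big((0,3)\times(-\frac32,\frac32)\times(-5,5)\big)$ equal to $1$ near the set $[1,2]\times[0,1]\times[0,3]$. This set contains the support of the first term of $a$. On $\{x_2>0\}$ define
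\[
z^\sigma=(\zeta W,\ \zeta a,\ W\zeta_t-a\cdot\nabla\zeta).
\]
The last component is bounded. For $\sigma=-1$ we translate the whole construction by $4$ in $x_1$, and we suppress this translation in the formulas below. Let $b$ equal the respective function $\partial_1\gamma$ on $[-\frac32,\frac32]$ and on $[\frac52,\frac{11}2]$. Extend it continuously, affinely in $x_1$ between these intervals and constantly in $x_1$ outside them. Then $M=|\xi|^{4/3}+|e\cdot\xi|^8$ on the support of $z^\sigma$.

For $t\notin\cC$, the function $\zeta W(t)$ is smooth and vanishes on $\partial\Omega$, because $\gamma\geq0$. So it belongs to $V$. We have $e\cdot\nabla W=0$ and $\int|\zeta\nabla W|^{4/3}\diff x\leq C\tau^{-1/3}$, which is integrable in time by \eqref{eq:tau}. Hence $\nabla(\zeta W)\in L_M$.

The second term of $a$ is bounded. For the first one we use $M^*(\lambda e)\leq|\lambda|^{8/7}$ and \eqref{eq:tau}:
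\[
\int\!\!\int\Big|\frac{\kappa_k'\Psi_k\chi'(s)}{\tau}\Big|^{8/7}\diff x\diff t\leq C\Big(\frac32\Big)^{8k/7}\rho^k\int_{\cC_k}\tau^{-1/7}\diff t\leq C\Big(\frac{729}{1024}\Big)^{k/21}.
\]
Thus $J\chi'(s)/\tau\in L^{8/7}$ and $\zeta a\in L_{M^*}$. We conclude that $z^\sigma$ is a process.

\smallskip
\underline{Step 3: the energy.} The function $E_{z^\sigma}$ is continuous. On compact time intervals disjoint from $\cC$, $\zeta W$ is Lipschitz and $\zeta a$ is bounded, so the classical energy equality holds. Hence $E_{z^\sigma}$ is locally constant outside $\cC$, and so is $\kappa$.

Let $W_0$ be defined like $W$, with $x_1^2$ in place of $\gamma$. For $t\in[1,2]$ we have $\zeta=1$ wherever $W\neq W_0$, and $\int_0^\infty(W^2-W_0^2)\diff x_2=x_1^2-\gamma$. By \eqref{eq:volume},
\[
\|\zeta W(t)\|^2=\|\zeta W_0(t)\|^2-\sigma\mu\kappa(t)\qquad\text{for }t\in[1,2].
\]
The first term on the right is Lipschitz in $t$, because $\tau$ is Lipschitz. Therefore $E_{z^\sigma}+\frac12\sigma\mu\kappa$ is absolutely continuous on $[1,2]$. It is continuous on $[0,3]$ and locally constant outside a null set contained in $[1,2]$, so it vanishes identically.
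\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
For $\lambda\geq1$ we have $\lambda^{4/3}M(\xi)\leq M(\lambda\xi)\leq\lambda^8M(\xi)$, so $M$ and $M^*$ are doubling. With the Luxemburg norms, $L_M$ and $L_{M^*}$ are therefore dual to each other, and $C_c^\infty(\Omega_T;\R^2)$ is dense in both \cite{book}. By \ref{P3}, every element of $L_M\times L_{M^*}$ is admissible. By \eqref{eq:growth} and Young's inequality, $M^*(A(\xi))\leq M(2c\xi)+2h$, so $A$ maps $L_M$ into $L_{M^*}$.

Put $z_\pm=2z^{1}\pm z^{-1}$. Since the supports are disjoint,
\begin{equation}\label{eq:signs}
E_{z_+}=E_{z_-}=-\tfrac32\mu\kappa,\qquad E_{z_+-z_-}=2\mu\kappa .
\end{equation}
By Lemma \ref{lem:elementary}, each of $\cE\cup\{z_+\}$ and $\cE\cup\{z_-\}$ is a dissipative family with $y=0$. Let $G_+$ and $G_-$ be their extensions from Lemma \ref{lem:maximal}.

Write $z_+=(v,\beta,g)$. Choose $F_n$ and $g_n$ smooth and compactly supported in $\Omega_T$, with
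\[
F_n\to\beta-A(\nabla v)\text{ in }L_{M^*},\qquad g_n\to g\text{ in }L^2(\Omega_T).
\]
Let $f_n=g_n+\DIV F_n$, and let $u_n$ and $u_n^-$ be solutions with data $(0,f_n)$ in $G_+$ and $G_-$, respectively. Both satisfy \eqref{eq:energy}. The process
\[
z_n=(u_n,\,A(\nabla u_n)+F_n,\,g_n)
\]
differs from $(u_n,A(\nabla u_n),f_n)\in G_+$ by the elementary process $(0,F_n,-\DIV F_n)$. By \eqref{eq:Eneg} and Lemma \ref{lem:elementary}, $E_{z_n}\leq0$ and $E_{z_n-z_+}\leq0$.

We combine the first inequality with \eqref{eq:growth} and with $2c\,|F_n\cdot\nabla u_n|\leq M(\nabla u_n)+M^*(2cF_n)$. This bounds $u_n$ in $L^\infty(0,T;H)$, $\nabla u_n$ in $L_M$ and $A(\nabla u_n)$ in $L_{M^*}$. The second inequality then gives
\begin{equation}\label{eq:conv}
\sup_t\|u_n(t)-v(t)\|^2+\int_{\Omega_T}\big(A(\nabla u_n)-A(\nabla v)\big)\cdot\nabla(u_n-v)\to0 .
\end{equation}
In particular, $E_{z_n-z_+}(T)\to0$ and $\nabla u_n\to\nabla v$ weakly in $L_M$.

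We now use Minty's argument. For $\eta\in L_M$ and $\lambda>0$, monotonicity applied to $\nabla u_n$ and $\nabla v+\lambda\eta$, together with \eqref{eq:conv}, yields
\[
\limsup_{n\to\infty}\int_{\Omega_T}A(\nabla u_n)\cdot\eta\leq\int_{\Omega_T}A(\nabla v+\lambda\eta)\cdot\eta .
\]
Letting $\lambda\to0$ and replacing $\eta$ by $-\eta$, we find that $A(\nabla u_n)\to A(\nabla v)$ weakly in $L_{M^*}$. So the flux of $z_n-z_+$ tends weakly to zero.

Let $z$ be any fixed process, and expand the quadratic form at $z_n-z=(z_n-z_+)+(z_+-z)$. The mixed terms tend to zero by the convergences above, and hence
\[
E_{z_n-z}(T)\to E_{z_+-z}(T).
\]
For $z=0$ the limit is $-\frac32\mu$ by \eqref{eq:signs}. So for large $n$, inequality \eqref{eq:energy} is strict for $u_n$ at $t=T$. For $z=z_-$ the limit is $2\mu>0$. If $u_n=u_n^-$, then \eqref{eq:Eneg} in $G_-$ and Lemma \ref{lem:elementary} give $E_{z_n-z_-}(T)\leq0$. Therefore $u_n\neq u_n^-$ for large $n$, and we take $f=f_n$.
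\end{proof}

\appendix
\section{Proofs concerning Example \ref{ex}}\label{app}

Let $A$ be a monotone Carath\'eodory map. Its graph is maximal monotone, since $A(t,x,\cdot)$ is continuous and defined everywhere. Fix $\zeta$, and let $\xi_*(t,x)$ be the solution of $\xi_*+A(t,x,\xi_*)=\zeta$. By monotonicity,
\[
|\xi-\xi_*(t,x)|\leq|\xi+A(t,x,\xi)-\zeta|\qquad\text{for all }\xi\in\MM.
\]
Enumerate the rational points of $\MM$, and let $\xi_n(t,x)$ be the first one for which the right-hand side is less than $1/n$. The functions $\xi_n$ are measurable and converge to $\xi_*$. Hence $\pi=(\xi_*,\zeta-\xi_*)$ is measurable. Condition \ref{A3} is \eqref{eq:growth}.

If $M$ is differentiable in $\xi$, then by convexity $A=\nabla_\xi M$ is a monotone Carath\'eodory map. Fenchel's identity gives \eqref{eq:growth} with $c=1$ and $h=0$.

In (E1)--(E3), $M$ is convex, even and differentiable in $\xi$, and $M(\cdot,\cdot,\xi)$ is integrable for each $\xi$. In each case $M$ is bounded from below by a superlinear function of $|\xi|$ that does not depend on $(t,x)$. Hence $M^*(\cdot,\cdot,\eta)$ is bounded for each $\eta$, and \ref{M2} holds.

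\end{document}
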